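# Optimal Algorithms for $b$-Coloring Using Feedback Edges and Tree-Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $b$-coloring, adjacent vertices have different colors and every color appears on a vertex adjacent to all the other colors. Balabán proved that the existence of a $b$-coloring with $k$ colors can be decided in time $2^{O(p^2)}\cdot n^{O(1)}$ on $n$-vertex graphs with feedback edge number $p$. We strengthen this theorem in two directions. First, we reduce the running time to $2^{O(p)}\cdot n^{O(1)}$ and obtain a polynomial kernel. Second, we show that the problem is fixed-parameter tractable for a much more general parameter, the tree-partition-width $w$, with running time $2^{2^{O(w)}}\cdot n^{O(1)}$. Under the Exponential Time Hypothesis, neither $O(p)$ nor $O(w)$ can be replaced by a sublinear function.

**Keywords:** $b$-coloring, feedback edge number, tree-partition-width, kernelization

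## 1 Introduction

A vertex of a properly colored graph is a *$b$-vertex* if every color occurs in its closed neighborhood. A *$b$-coloring* is a proper coloring with a $b$-vertex of every color. Irving and Manlove (1999) introduced these colorings as the possible outcomes of a heuristic that repeatedly dissolves one color class into the others. The **$b$-Coloring** problem asks whether a given graph has a $b$-coloring with exactly $k$ colors. The largest such $k$ is the *$b$-chromatic number*. Irving and Manlove showed that computing it is NP-hard in general and takes polynomial time on trees.

Jaffke, Lima, and Lokshtanov (2024) started the study of structural parameterizations of $b$-Coloring. They gave an XP algorithm for clique-width, and FPT algorithms for the vertex cover number and for tree-width plus $k$. When $k$ is unbounded, similarity to a tree is not always enough. The problem is XNLP-complete for path-width (Jaffke, Lima, and Sharma, 2023) and W[1]-hard for tree-depth (Balabán, 2025).

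The closest earlier work is that of Balabán (2025). Its main theorem solves $b$-Coloring in time $2^{O(p^2)}\cdot n^{O(1)}$, where $p$ is the feedback edge number. For $k=O(p)$ it uses the tree-width algorithm. For larger $k$ it tries $p^{O(p)}$ colorings of a small core and analyzes obstructions called pivots. The same paper gives FPT algorithms for vertex integrity and carving-width, both of which bound $k$ in yes-instances. Balabán and Bukor (2026) later transferred these results to $b^*$-colorings. We know of no published improvement of the bound $2^{O(p^2)}$.

**Our contribution.** We determine the optimal dependence on the feedback edge number, assuming the Exponential Time Hypothesis (ETH). We then do the same for the tree-partition-width of Seese (1985).

| Parameter | Previous bound | New bound | Impossible under ETH |
|---|---|---|---|
| feedback edge number $p$ | $2^{O(p^2)}n^{O(1)}$ | $2^{O(p)}n^{O(1)}$ | $2^{o(p)}n^{O(1)}$ |
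| tree-partition-width $w$ | XP | $2^{2^{O(w)}}n^{O(1)}$ | $2^{2^{o(w)}}n^{O(1)}$ |

Section 3 proves the second row. Section 4 uses it to prove the first row, together with a polynomial kernel for the parameter $p$. Both algorithms are deterministic, work for every $k$, and need no decomposition as part of the input. By trying all $k$, they also compute the $b$-chromatic number.

Tree-partition-width is bounded by a function of each of the following parameters:

- the feedback edge number (see Section 4.1);
- vertex integrity (use the separator as the central bag and the remaining components as leaf bags);
- tree-width plus maximum degree (Ding and Oporowski, 1995), and hence carving-width, cut-width, and band-width;
- tree-cut width (Bodlaender, Groenland, and Jacob, 2024).

Thus one algorithm explains the tractability of all the sparse parameters for which Balabán (2025) gave FPT algorithms, and it adds tree-cut width to the list.

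**Overview of our algorithms.** A subtree of a tree-partition has few vertices with outside neighbors. Up to renaming colors, its influence on the rest of the graph is described by a bounded amount of information and one unbounded integer. This integer is the number of further colors for which the subtree can provide $b$-vertices.

The difficulty is to combine arbitrarily many children of a bag. We show that the children can be split into a few groups so that no color relies on two children from one group. Hall's theorem then shows that the unbounded integers matter only through their sum and their truncated values. The result is an $n$-fold integer program whose large coefficients occur only in the objective.

For the feedback edge number, we cut the graph into $O(p)$ forests and process each by the first algorithm. We never enumerate the colorings of the core that joins them. We guess only $O(p)$ bits, after which coloring the core is a list coloring problem on $O(p)$ vertices.

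Some ingredients come from earlier work. Describing a color by what it contains and demands across a cut goes back to Jaffke, Lima, and Lokshtanov (2024). Integer programs were used to combine the children of a bag by Ganian, Kim, and Szeider (2022) and by Bodlaender, Cornelissen, and van der Wegen (2022). The decomposition into a small core and forests is standard, and is also the starting point of Balabán (2025).

## 2 Preliminaries

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. We write $[k]=\{1,\dots,k\}$, and $N[v]$ and $N[X]$ denote closed neighborhoods. A *coloring* is always proper and takes values in $[k]$. A vertex $v$ is a $b$-vertex of a coloring $\psi$ if $\psi(N[v])=[k]$. A *$k$-$b$-coloring* has a $b$-vertex of each color in $[k]$. Instances of $b$-Coloring with $k>n$ are rejected at once. For parameterized complexity and ETH, see Cygan et al. (2015).

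**Structural parameters.** The *feedback edge number* of $G$ is the least number of edges whose removal leaves a forest.

A *tree-partition* of $G$ consists of a tree $T$ and pairwise disjoint *bags* $X_t$, $t\in V(T)$, with union $V(G)$. Each edge of $G$ must lie within a bag or join the bags of two adjacent nodes. Bags may be empty, but all trees we use have polynomially many nodes. The *width* is the largest size of a bag, and the *tree-partition-width* of $G$ is the least possible width. If $T$ is rooted, then $V_t$ is the union of the bags of $t$ and its descendants.

**Theorem 2.1** (Bodlaender, Groenland, and Jacob, 2024). *Given a graph of tree-partition-width $w$, a tree-partition of width $O(w^7)$ can be computed in polynomial time.*

The next fact also appears in their paper.

**Lemma 2.2.** *If distinct vertices $x,y$ are joined by $2w$ internally disjoint paths of length at least two, then they share a bag in every tree-partition of width at most $w$.*

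*Proof.* Suppose that $x\in X_a$ and $y\in X_b$ with $a\ne b$. Let $a'$ be the neighbor of $a$ in the direction of $b$. Each path uses an edge between $X_a$ and $X_{a'}$, and some end of that edge is an internal vertex of the path. But $(X_a\cup X_{a'})\setminus\{x\}$ has fewer than $2w$ vertices. ∎

**Integer programming.** An instance of the *selection problem* consists of several lists of options and a vector $\mathbf b\in\mathbb Z^r$. Each option has an integer weight and a vector in $\{-\Delta,\dots,\Delta\}^r$. We must select one option from every list so that the selected vectors sum to at least $\mathbf b$ in each coordinate, and so that the total weight is maximum.

This is an $n$-fold integer program with $r$ linking constraints. It has one brick for each list, with a single local constraint, and one more brick of slack variables. The following is therefore a special case of the algorithm for such programs.

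**Theorem 2.3** (Eisenbrand, Hunkenschröder, and Klein, 2018). *An instance $I$ of the selection problem can be solved, or found infeasible, in time $(r\Delta+1)^{O(r^2)}\cdot |I|^{O(1)}$.*

## 3 Tree-Partition-Width

Our first goal is a pair of matching bounds for tree-partition-width.

**Theorem 3.1.** *On $n$-vertex graphs of tree-partition-width $w$, $b$-Coloring is solvable in time $2^{2^{O(w)}}\cdot n^{O(1)}$. Unless ETH fails, it is not solvable in time $2^{2^{o(w)}}\cdot n^{O(1)}$.*

Section 3.1 describes the information stored for a subtree. Section 3.2 combines this information over the children of a bag, and Section 3.3 presents the dynamic program. Section 3.4 derives the algorithm and proves the lower bound.

### 3.1 Initial setup

Fix a graph $G$ of tree-partition-width $w\ge1$, a number of colors $k$, and an integer $W\ge w$.

**Definition 3.2.** Let $X\subseteq V(G)$. A *piece over $X$* is a set $A\subseteq V(G)\setminus X$ with $N[A]\subseteq A\cup X$. Its *ports* are its vertices that have a neighbor in $X$.

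A *role* is a subset of $X\cup\{\star\}$, where $\star$ is a new symbol. A *demand* $D$ assigns a role $D(c)$ to each color $c\in[k]$. For a coloring $\chi$ of $G[X]$, we say that $(A,\chi)$ *meets* $D$ if $\chi$ extends to a coloring of $G[X\cup A]$ such that, for every color $c$:

1. each $x\in D(c)\cap X$ has a neighbor of color $c$ in $A$;
2. if $\star\in D(c)$, then $A$ contains a $b$-vertex of color $c$.

Disjoint pieces over $X$ have no edges between them, so they can be colored independently. This gives the following observation.

**Observation 3.3.** *Let $A$ be the disjoint union of pieces $A_1,\dots,A_m$ over $X$. Then $(A,\chi)$ meets $D$ if and only if there are demands $D_i$ met by $(A_i,\chi)$ such that $D(c)\subseteq\bigcup_i D_i(c)$ for every $c$.*

Assume now that $|X|\le W$. We call the colors in $\chi(X)$ *special* and the other colors *ordinary*. The next definition describes demands up to a permutation of the ordinary colors.

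**Definition 3.4.** A *shape* $s$ consists of a role $s(c)$ for each special color $c$, and a multiset $M_s$ of at most $W$ roles that intersect $X$. A demand $D$ has *type* $(s,\ell)$ if:

- $D(c)=s(c)$ for each special color $c$;
- the values of $D$ on ordinary colors that intersect $X$ form the multiset $M_s$;
- exactly $\ell$ ordinary colors $c$ have $D(c)=\{\star\}$.

The shape $s$ is *feasible* for $(A,\chi)$ if $(A,\chi)$ meets a demand of type $(s,\ell)$ for some $\ell$. The largest such $\ell$ is the *value* of $s$.

Two demands of the same type differ by a permutation of the ordinary colors, so $(A,\chi)$ meets both or neither. If $A$ has at most $W$ ports, then at most $W$ colors occur on them, so every demand met by $(A,\chi)$ has a type.

There are $2^{O(W^2)}$ shapes. The *table* of $A$ over $X$ lists the feasible shapes and their values for every coloring $\chi$ of $G[X]$ with colors in $[\min(k,W)]$. The data for any other coloring of $G[X]$ are obtained by renaming colors.

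### 3.2 Combining many pieces

Fix a set $X$ with $|X|\le W$, a coloring $\chi$ of $G[X]$, and a demand $D$. Let $A_1,\dots,A_m$ be disjoint pieces over $X$, each with at most $W$ ports, and let $A$ be their union.

Suppose that a feasible shape $s_i$, of value $v_i$, has been chosen for every $A_i$. We regard $A_i$ as making two kinds of *offers*:

- one *item* for each member of $M_{s_i}$, having that member as its role;
- $v_i$ *tokens*, each having the role $\{\star\}$.

A *distribution* gives each offer to at most one ordinary color, subject to two conditions. No color receives two offers from the same piece, and the roles received by each ordinary color $c$ cover $D(c)$.

**Observation 3.5.** *The pair $(A,\chi)$ meets $D$ if and only if there are feasible shapes $s_1,\dots,s_m$ that admit a distribution and satisfy*
$$D(c)\subseteq\bigcup_i s_i(c)\quad\text{for every special color }c.\tag{S}$$

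*Proof.* Suppose that $(A,\chi)$ meets $D$, and take demands $D_i$ from Observation 3.3. Each has a type $(s_i,\ell_i)$ with $\ell_i\le v_i$, and (S) holds. Whenever $c$ is ordinary and $D_i(c)\neq\emptyset$, give $c$ its own offer of $A_i$ with role $D_i(c)$. This is a distribution.

Conversely, take feasible shapes satisfying (S) and a distribution. A demand of type $(s_i,v_i)$ exists, so $A_i$ has no more offers than there are ordinary colors. We can therefore give its unused offers to distinct ordinary colors that have received nothing from $A_i$. Together with the roles $s_i(c)$, this defines a demand $D_i$ of type $(s_i,v_i)$, which $(A_i,\chi)$ meets. Observation 3.3 now applies. ∎

A distribution is subject to one restriction for every pair of a piece and a color. We replace these restrictions by a bounded number of counting conditions. Put $g=2W^2+1$. Let $\mathcal R$ be a set of roles, all intersecting $X$, that includes the role of every item.

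**Definition 3.6.** A *request* of an ordinary color $c$ is a function $f_c\colon[g]\to\mathcal R\cup\{\emptyset,\{\star\}\}$ that takes the value $\{\star\}$ at most once and satisfies $D(c)\subseteq\bigcup_j f_c(j)$.

A *plan* chooses a *group* $\gamma(i)\in[g]$ for every piece $A_i$ and a request for every ordinary color. For $j\in[g]$, let
$$O_j=\{c: f_c(j)=\{\star\}\},\qquad L_j=\sum_{i:\,\gamma(i)=j}\min(v_i,W).$$
The plan is *valid* if the following conditions hold.

- **(P1)** For all $j\in[g]$ and $\rho\in\mathcal R$, the pieces in group $j$ offer at least $|\{c:f_c(j)=\rho\}|$ items of role $\rho$.
- **(P2)** For all $j\in[g]$, we have $L_j\ge\min(|O_j|,W)$.
- **(P3)** We have $\sum_i v_i\ge\sum_j|O_j|$.

A valid plan may request more tokens from a group than the group has. The following lemma, which is the key step, shows that this does no harm.

**Lemma 3.7.** *For fixed feasible shapes, a distribution exists if and only if a valid plan exists.*

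*Proof.* Take a distribution. For every ordinary color $c$ and every element of $D(c)$, keep one offer received by $c$ whose role contains this element. Withdraw all other offers. Each color now has at most $W+1$ offers, of which at most one is a token.

Draw an arc from $A_i$ to another piece $A_{i'}$ if some color receives an item of $A_i$ and an offer of $A_{i'}$. A piece has at most $W$ items, so all out-degrees are at most $W^2$. Hence every subgraph of the underlying undirected graph has average degree at most $2W^2$. We can therefore split the pieces greedily into $g$ groups with no arc inside a group.

Two offers received by one color come from different pieces, and at least one of them is an item. They thus come from different groups. Let $f_c(j)$ be the role that $c$ receives from group $j$, or $\emptyset$ if there is none. This defines a plan satisfying (P1) and (P3). If a piece in group $j$ has $v_i\ge W$, then $L_j\ge W$. Otherwise $L_j$ is the number of tokens in group $j$, which is at least $|O_j|$. So (P2) holds too.

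Conversely, take a valid plan. By (P1), we can hand out distinct items so that, whenever $f_c(j)\in\mathcal R$, the color $c$ gets an item of role $f_c(j)$ from group $j$. Every color gets at most one item from each group, and hence from each piece.

It remains to give a token to every color of the disjoint union $O=O_1\cup\dots\cup O_g$. Call a token of $A_i$ *available* to $c\in O$ if $c$ has received no item of $A_i$. We verify Hall's condition for a set $O'\subseteq O$.

- Suppose that $|O'|>W$. A token is unavailable to at most $W$ colors, so every token is available to some color of $O'$. By (P3), there are at least $|O|\ge|O'|$ tokens.
- Suppose that $|O'|\le W$. A color of $O_j$ has received no item from group $j$, so all tokens of that group are available to it. By (P2), group $j$ has at least $L_j\ge|O'\cap O_j|$ tokens. Summing over the groups with $O'\cap O_j\ne\emptyset$ gives at least $|O'|$ tokens available to colors of $O'$.

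By Hall's theorem, the colors of $O$ can receive distinct available tokens. This completes a distribution. ∎

We next find the shapes and the plan simultaneously. The set $X$ may have $2^W$ subsets, and $W$ will be of order $w^7$. To obtain the optimal running time, we also show that only $2^{w}W^{O(1)}$ roles are needed.

**Lemma 3.8.** *Suppose that every $G[A_i]$ is connected and that the tables of $A_1,\dots,A_m$ over $X$ are known. Whether $(A,\chi)$ meets $D$ can then be decided in time $2^{2^{O(w)}W^{O(1)}}\cdot(n+k)^{O(1)}$.*

*Proof.* Join two vertices of $X$ in an auxiliary graph if at least $2W$ of the pieces are adjacent to both. Call the components of this graph *clusters*. Since the pieces are connected, Lemma 2.2 shows that each cluster lies within one bag of an optimal tree-partition of $G$. Thus each cluster has at most $w$ vertices.

Call a piece *exceptional* if it has neighbors in two different clusters. There are at most $\binom W2(2W-1)<W^3$ exceptional pieces. We branch over the $2^{O(W^5)}$ choices of feasible shapes for them.

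In each branch, let $\mathcal R$ consist of the roles of the items of exceptional pieces, together with all roles that intersect $X$ and lie in $Q\cup\{\star\}$ for some cluster $Q$. Then
$$|\mathcal R|\le W^4+W2^{w+1}.$$
A vertex of $X$ can occur in a feasible shape of a piece only if it is adjacent to that piece. Hence $\mathcal R$ includes the role of every item, whichever feasible shapes the other pieces take.

We also branch over all sets $J\subseteq[g]$, and replace (P2) by
$$L_j\ge W\ \text{ for } j\in J,\qquad L_j-|O_j|\ge0\ \text{ for } j\notin J.\tag{P2$'$}$$
A plan satisfies (P2) exactly when it satisfies (P2′) for some $J$.

Now form an instance of the selection problem with the following lists.

- Each piece has a list of all pairs $(s,j)$, where $s$ is a feasible shape and $j$ is a group. For an exceptional piece, only the chosen shape is allowed. The weight of $(s,j)$ is the value of $s$.
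- Each ordinary color has a list of all its requests. A request has weight $-1$ if it takes the value $\{\star\}$, and weight $0$ otherwise.

Condition (S) says that, for each special color $c$ and each $d\in D(c)$, at least one selected shape has $d\in s(c)$. Thus (S), (P1), and (P2′) together consist of
$$r\le W(W+1)+g|\mathcal R|+g=2^{O(w)}W^{O(1)}$$
inequalities. Each bounds from below a sum to which every selected option contributes an integer between $-1$ and $W$. These contributions form the vector of the option. Finally, (P3) says that the total weight is non-negative.

By Observation 3.5 and Lemma 3.7, $(A,\chi)$ meets $D$ if and only if some branch has a solution of non-negative weight. There are at most $n+k$ lists, each with $2^{O(W^3)}$ options, and all weights lie between $-1$ and $k$. Theorem 2.3 with $\Delta=W$ gives the claimed running time. ∎

### 3.3 Computing the tables

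To move up the tree, we must also take into account $b$-vertices inside a bag.

**Definition 3.9.** Let $A$ be a piece over $X$, let $Y\supseteq X$ be disjoint from $A$, and let $\varphi$ be a coloring of $G[Y]$. We say that $X\cup A$ *serves* a set $C\subseteq[k]$ *under* $\varphi$ if $\varphi$ extends to a coloring of $G[Y\cup A]$ in which every color of $C$ has a $b$-vertex in $X\cup A$. Neighborhoods are taken in $G[Y\cup A]$ here.

**Observation 3.10.** *For $B\subseteq X$, define a demand $D_B$ by*
$$D_B(c)\cap X=\{x\in B: c\notin\varphi(N[x]\cap Y)\},\qquad \star\in D_B(c)\iff c\in C\setminus\varphi(B).$$
*Then $X\cup A$ serves $C$ under $\varphi$ if and only if $(A,\varphi|_X)$ meets $D_B$ for some $B\subseteq X$.*

*Proof.* Given a serving extension, let $B$ be its set of $b$-vertices in $X$. The same extension witnesses that $D_B$ is met.

Conversely, combine $\varphi$ with an extension of $\varphi|_X$ that meets $D_B$. The result is proper because no edge joins $A$ to $Y\setminus X$. All vertices of $B$ are $b$-vertices, and every color of $C\setminus\varphi(B)$ has a $b$-vertex in $A$. ∎

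We state the dynamic program for arbitrary demands, since Section 4 needs it in this form.

**Proposition 3.11.** *Suppose we are given a rooted tree-partition of $G$ of width at most $W$ with root bag $X$, a coloring $\chi$ of $G[X]$, and a demand $D$. Whether $(V(G)\setminus X,\chi)$ meets $D$ can be decided in time $2^{2^{O(w)}W^{O(1)}}\cdot(n+k)^{O(1)}$.*

*Proof.* We first make $G[V_t]$ connected for every non-root node $t$. Replace each such node $t$, with parent $t'$, by one node for each component $K$ of $G[V_t]$. This node has the bag $V(K)\cap X_t$. Its parent is the root if $t'$ is the root, and otherwise the node of the component of $G[V_{t'}]$ containing $K$. The result is a tree-partition with the same root bag and no larger width.

For a non-root node $t$ with parent $t'$, the set $V_t$ is now a connected piece over $X_{t'}$ whose ports lie in $X_t$. We compute the tables of these pieces from the leaves upwards.

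To compute the table of $V_t$, consider each coloring $\chi'$ of $G[X_{t'}]$ indexing the table, each shape $s$, and each $\ell\in\{0,\dots,k\}$. If a demand of type $(s,\ell)$ exists, fix one such demand $D'$. It suffices to test whether $(V_t,\chi')$ meets $D'$. This holds exactly when $\chi'$ extends to a coloring $\varphi$ of $G[X_t\cup X_{t'}]$ such that:

1. for every color $c$, each $x\in D'(c)\cap X_{t'}$ has a neighbor of color $c$ in $X_t$;
2. $V_t$ serves $\{c:\star\in D'(c)\}$ under $\varphi$, where $V_t\setminus X_t$ is viewed as a piece over $X_t$.

The ordinary colors with $D'(c)=\emptyset$ are interchangeable, and so are those with $D'(c)=\{\star\}$. We may thus assume that $\varphi$ uses only the first $W$ colors of either kind. There are at most $2W$ colors of neither kind, so at most $(4W)^W$ extensions $\varphi$ have to be tried.

Condition 1 is checked directly. The set $V_t\setminus X_t$ is the disjoint union of the pieces $V_u$ over the children $u$ of $t$, and their tables are known. By Observation 3.10, condition 2 can be checked with at most $2^W$ calls to Lemma 3.8.

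One last call to Lemma 3.8, for the children of the root, decides whether $D$ is met. The total number of calls is $2^{O(W^2)}(n+k)^{O(1)}$. ∎

### 3.4 Finishing the proof

For the lower bound, we cover the non-edges of a cubic graph by logarithmically many independent sets. The existence of such covers is due to Alon (1986), and we include an explicit construction. Proving a double-exponential lower bound by making the parameter logarithmic follows Cygan, Pilipczuk, and Pilipczuk (2016).

**Lemma 3.12.** *Given a cubic graph $H$ with $n_H$ vertices, we can find in polynomial time $h=O(\log n_H)$ independent sets $I_1,\dots,I_h$ such that every vertex, and every pair of non-adjacent vertices, lies in one of them.*

*Proof.* Each vertex has at most nine other vertices within distance two. So we can greedily split $V(H)$ into sets $Z_1,\dots,Z_{10}$ such that distinct vertices in the same set are at distance at least three. Put these ten sets in the family.

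For $a<b$, the graph $H[Z_a\cup Z_b]$ has maximum degree at most one. Label its components by distinct binary strings of length $\lceil\log_2 n_H\rceil$, and let each vertex inherit the label of its component. For every position $j$ and every bit $\beta$, add the set consisting of the vertices of $Z_a$ with $j$-th bit $\beta$ and the vertices of $Z_b$ with $j$-th bit $1-\beta$.

This set is independent because the ends of an edge have the same label. Non-adjacent vertices $u\in Z_a$ and $v\in Z_b$ have different labels, so one of the sets contains both. ∎

*Proof of Theorem 3.1.* For the algorithm, compute a tree-partition of width $W=O(w^7)$ by Theorem 2.1, and attach a new root with an empty bag. The graph $G$ has a $k$-$b$-coloring exactly when $V(G)$, as a piece over $\emptyset$, meets the demand that assigns $\{\star\}$ to every color. Proposition 3.11 decides this in time $2^{2^{O(w)}}\cdot n^{O(1)}$.

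For the lower bound, we use that it is NP-complete to decide whether the vertices of a cubic graph $H$ can be partitioned into at most $q$ cliques (Cerioli et al., 2008). We may assume $2\le q\le n_H$. Take $I_1,\dots,I_h$ from Lemma 3.12. If some $I_j$ has more than $q$ vertices, the answer is no. Otherwise put $k=h+q$ and build $G$ as follows.

- Take $V(H)$ as an independent set, and add a clique $\{x_1,\dots,x_h\}$.
- Join each $x_j$ to all vertices of $I_j$ and to $q-|I_j|$ new leaves.
- Add $q$ disjoint copies of the star $K_{1,k-1}$.

The vertices $x_j$ and the centers of the stars have degree exactly $k-1$. There are $k$ of them, and all other vertices have degree at most $h\le k-2$.

In a $k$-$b$-coloring of $G$, every $x_j$ must therefore be a $b$-vertex, so the colors on $N[x_j]$ are pairwise distinct. Every vertex of $H$ lies in some $I_j$, and hence avoids the $h$ colors of the clique. Two non-adjacent vertices of $H$ lie in a common $I_j$, and hence have different colors. So the other $q$ colors partition $H$ into at most $q$ cliques.

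Conversely, given such a partition, color its cliques with distinct colors from $[q]$, and give $x_j$ the color $q+j$. The vertices of $I_j$ have distinct colors, and the leaves at $x_j$ can take the remaining colors of $[q]$. This makes $x_j$ a $b$-vertex. The $q$ stars provide $b$-vertices for the colors in $[q]$.

Finally, $G$ has a tree-partition of width $h=O(\log n_H)$, in which the clique is one bag and all other bags are singletons. An algorithm with running time $2^{2^{o(w)}}\cdot n^{O(1)}$ would thus solve an NP-complete problem in time $2^{n_H^{o(1)}}$, contradicting ETH. ∎

## 4 Feedback Edge Number

We now turn to the optimal form of Balabán's theorem.

**Theorem 4.1.** *On $n$-vertex graphs with feedback edge number $p$, $b$-Coloring is solvable in time $2^{O(p)}\cdot n^{O(1)}$ and has a kernel of size polynomial in $p$. Unless ETH fails, it is not solvable in time $2^{o(p)}\cdot n^{O(1)}$.*

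Section 4.1 cuts the graph into a few parts. Section 4.2 describes their interaction using $O(p)$ bits, and Section 4.3 proves the three claims.

### 4.1 Initial setup

Forests have tree-partition-width one, so Theorem 3.1 handles them in polynomial time. Fix an instance $(G,k)$ with feedback edge number $p\ge1$.

**Lemma 4.2.** *In polynomial time, we can find a set $U\subseteq V(G)$ and a partition $P_1,\dots,P_m$ of $V(G)$ with the following properties, where $X_i=U\cap P_i$ and $Y_i=U\cap N[X_i]$.*

- *(a) Every edge between different parts has both ends in $U$.*
- *(b) For each $i$, either $|X_i|=1$, or $|X_i|=2$ and $|Y_i|\le4$.*
- *(c) Each $G[P_i]$ has a tree-partition of width at most two with root bag $X_i$, which is also computed.*
- *(d) We have $m\le|U|\le9p$ and $\sum_i|Y_i|\le29p$.*

*Proof.* Obtain $H$ from $G$ by repeatedly deleting vertices of degree at most one. Let $S$ contain all vertices of degree at least three in $H$, and one vertex from each component of $H$ that is a cycle.

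A component of $H$ with feedback edge number $p'\ge1$ satisfies $\sum_v(\deg_H v-2)=2p'-2$. Since $d\le3(d-2)$ for $d\ge3$, the degrees in $H$ of its vertices from $S$ sum to at most $6p'$. This bound also holds for a cycle. Hence $\sum_{v\in S}\deg_H v\le6p$ and $|S|\le3p$. Let $U$ be the closed neighborhood of $S$ in $H$, so that $|U|\le9p$.

Each component of $H-S$ is a path joined to $S$ by exactly two edges, and it meets $U$ precisely in its ends. Take these paths and the singletons of $S$ as the initial parts. Each component of $G-V(H)$ is a tree with at most one edge to $H$. Add it to the part that this edge leads to, or to $P_1$ if there is no such edge. Properties (a) and (b) follow.

For (c), fold each path $u_1\dots u_\ell$ into the sequence of bags $\{u_1,u_\ell\},\{u_2,u_{\ell-1}\},\dots$, and use singleton bags for all other vertices.

For (d), every part meets $U$, so $m\le|U|$. Moreover, $G[U]$ has at most $|U|+p\le10p$ edges. Therefore $\sum_i|Y_i|\le|U|+2|E(G[U])|\le29p$. ∎

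By (a), the set $P_i\setminus X_i$ is a piece over $X_i$. Note also that merging the root bags from (c) gives a tree-partition of $G$ of width at most $9p$.

### 4.2 Sketches and their capacities

A part with $X_i=\{z\}$ may have many outside neighbors, so we cannot afford to guess which of them share a color. However, to make $z$ a $b$-vertex, it is enough to know a subset of these neighbors whose colors are pairwise distinct.

**Definition 4.3.** A *sketch* of $P_i$ is a triple $\sigma=(R,\sim,R^+)$, where $X_i\subseteq R\subseteq Y_i$, $\sim$ is an equivalence relation on $R$, and $R^+$ is a union of its classes. If $|X_i|=1$, we require $\sim$ to be equality.

Let $\varphi$ be a coloring of an induced subgraph containing $R$, and let $C\subseteq[k]$. The pair $(\varphi,C)$ *fits* $\sigma$ if, for all $u,v\in R$,
$$\varphi(u)=\varphi(v)\iff u\sim v,\qquad\qquad \varphi(u)\in C\iff u\in R^+.$$
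The *capacity* $\operatorname{cap}(\sigma)$ is the maximum of $|C|$ over the fitting pairs in which $\varphi$ is a coloring of $G[R]$ and $P_i$ serves $C$ under $\varphi$. It is $-\infty$ if there is no such pair.

A set with at most four elements has at most 15 equivalence relations, so $P_i$ has at most $15\cdot3^{|Y_i|}$ sketches. By Lemma 4.2(d), there are $2^{O(p)}$ ways to choose a sketch for every part.

**Lemma 4.4.** *The capacity of a sketch $\sigma=(R,\sim,R^+)$ of $P_i$ can be computed in polynomial time. If $(\varphi,C)$ fits $\sigma$ and $|C|\le\operatorname{cap}(\sigma)$, then $P_i$ serves $C$ under $\varphi|_R$.*

*Proof.* Consider fitting pairs whose coloring has domain $R$. Any two of them with the same $|C|$ differ by a permutation of $[k]$. So whether $P_i$ serves $C$ depends only on $|C|$.

Removing from $C$ a color outside $\varphi(R)$ preserves both fitting and serving. Starting from a pair that attains the capacity, we can thus reach every smaller size down to the number of classes in $R^+$. No fitting pair has a smaller size than that. This proves the second claim.

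To compute the capacity, test one fitting pair of each possible size. By Observation 3.10, a test needs at most four calls to Proposition 3.11 on $G[P_i]$. These calls have $W=2$ by Lemma 4.2(c), so they take polynomial time. ∎

We also have to decide which part provides the $b$-vertex of each color used on $U$. After renaming the colors, it is enough to know how many of them each part is responsible for. Put $q=\min(k,|U|)$.

**Lemma 4.5.** *The graph $G$ has a $k$-$b$-coloring if and only if there are sketches $\sigma_1,\dots,\sigma_m$ of the parts, a splitting of $[q]$ into consecutive, possibly empty intervals $I_1,\dots,I_m$, and a coloring $\varphi\colon U\to[q]$ of $G[U]$ such that:*

1. *$(\varphi,I_i)$ fits $\sigma_i$ for every $i$;*
2. *$|I_i|\le\operatorname{cap}(\sigma_i)$ for every $i$;*
3. *$\sum_i\operatorname{cap}(\sigma_i)\ge k$.*

*Proof.* Let $\psi$ be a $k$-$b$-coloring. Select one $b$-vertex of every color, and let $C_i$ be the set of colors whose selected vertex lies in $P_i$. Rename the colors so that $\psi(U)\subseteq[q]$. Then permute $[q]$ so that the sets $I_i=C_i\cap[q]$ become consecutive intervals. Put $\varphi=\psi|_U$.

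If $|X_i|=2$, let $R_i=Y_i$. If $X_i=\{z\}$, let $R_i$ consist of $z$ and one vertex of each color occurring on $Y_i\setminus\{z\}$. In the latter case the colors on $R_i$ are distinct, since $z$ is adjacent to all other vertices of $Y_i$.

Let $\sigma_i$ be the sketch on $R_i$ that $(\varphi,C_i)$ fits. Every vertex of $P_i$ sees the same colors in $G[P_i\cup R_i]$ as in $G$. So $P_i$ serves $C_i$ under $\varphi|_{R_i}$, and $\operatorname{cap}(\sigma_i)\ge|C_i|$. This gives conditions 2 and 3. Condition 1 holds because $\varphi(U)\subseteq[q]$.

Conversely, suppose that the three conditions hold. By conditions 2 and 3, we can distribute the colors of $[k]\setminus[q]$ to obtain disjoint sets $C_i\supseteq I_i$ with union $[k]$ and $|C_i|\le\operatorname{cap}(\sigma_i)$. The added colors do not occur on $U$, so $(\varphi,C_i)$ still fits $\sigma_i$.

Lemma 4.4 provides an extension to each $P_i\setminus X_i$ that serves $C_i$. Together with $\varphi$, these extensions color all of $G$. The result is proper because every edge lies in $G[U]$ or in some $G[P_i]$. Every color of $C_i$ has a $b$-vertex in $P_i$, so it is a $k$-$b$-coloring. ∎

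### 4.3 Finishing the proof

*Proof of Theorem 4.1.*

**The algorithm.** Apply Lemma 4.2. Try all $2^{O(p)}$ choices of sketches and all $\binom{q+m-1}{m-1}\le2^{18p}$ choices of intervals. For each choice, check conditions 2 and 3 of Lemma 4.5 using Lemma 4.4.

It remains to look for $\varphi$. Properness and condition 1 consist of constraints of the forms
$$\varphi(u)=\varphi(v),\qquad \varphi(u)\ne\varphi(v),\qquad \varphi(u)\in I_i,\qquad \varphi(u)\notin I_i.$$
Identify the vertices that the equalities force to have the same color. If an inequality joins two identified vertices, discard the current choice. Otherwise view the inequalities as edges and the membership constraints as lists. This is a list coloring instance with at most $9p$ vertices and with colors in $[q]$.

For $c=0,1,\dots,q$, compute all vertex sets that can be list colored with colors from $[c]$. For $c=0$, this is only the empty set. For $c\ge1$, these are the disjoint unions of a set colorable from $[c-1]$ and an independent set whose lists all contain $c$. The computation takes time $3^{9p}p^{O(1)}$. By Lemma 4.5, the whole procedure solves $b$-Coloring in time $2^{O(p)}\cdot n^{O(1)}$.

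**The kernel.** If $n\ge2^p$, the algorithm runs in polynomial time, and we output a trivial equivalent instance. Otherwise $k\le n<2^p$, so $k$ and every capacity can be written with $O(p)$ bits.

A part with $|X_i|=2$ has $O(1)$ sketches. Now consider a sketch $(R,\sim,R^+)$ of a part with $X_i=\{z\}$. Fitting requires distinct colors on $R$, so the edges of $G[R]$ impose no further restriction on these colors. Moreover, each vertex of $R\setminus\{z\}$ has $z$ as its only neighbor in $P_i$. Hence the capacity depends only on $i$, $|R|$, $|R^+|$, and whether $z\in R^+$.

All capacities are therefore described by $O(\sum_i|Y_i|^2)=O(p^2)$ numbers, which Lemma 4.4 computes in polynomial time. Together with $k$, $G[U]$, and the sets $X_i$, they occupy $O(p^3)$ bits.

Deciding from these data whether the objects of Lemma 4.5 exist is a problem in NP. Since $b$-Coloring is NP-hard, a polynomial-time reduction turns the data into an equivalent instance of $b$-Coloring of size $p^{O(1)}$.

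**The lower bound.** Under ETH, 3-colorability of a graph $H$ cannot be decided in time $2^{o(|V(H)|+|E(H)|)}$ (Impagliazzo, Paturi, and Zane, 2001). The disjoint union of $H$ and a triangle has a 3-$b$-coloring if and only if $H$ is 3-colorable. Its feedback edge number is at most $|E(H)|+1$. A running time of $2^{o(p)}\cdot n^{O(1)}$ would therefore contradict ETH. ∎

## 5 Conclusion

Under ETH, the cost of $b$-Coloring is single-exponential in the feedback edge number and double-exponential in the tree-partition-width. Both algorithms rest on the freedom to permute almost all colors behind a small edge cut. A small vertex cut does not give this freedom, because one of its vertices may see many colors on both sides. This is consistent with the known hardness for path-width and tree-depth.

Two quantitative questions remain. Our kernel passes through a description with $O(p^3)$ bits and a generic reduction, so we obtain no good bound on its exponent. Is there a kernel of size $O(p)$? Also, our lower bound for the feedback edge number concerns $b$-colorings with exactly $k$ colors. Can the $b$-chromatic number be computed in time $2^{o(p)}\cdot n^{O(1)}$?
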